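\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title[Virtual Poincar\'e polynomial of fibres and links]{Virtual Poincar\'e
polynomial of fibres and links via Ehresmann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fichou and Shiota proved that the virtual Poincar\'e polynomial of the fibres
of a regular map between real algebraic sets is locally constant off an
algebraic subset of positive codimension. We give a short proof, by induction
on the dimension of the source, in which Ehresmann's theorem replaces all the
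Nash geometry and no singular fibre has to be trivialised.
\end{abstract}
\maketitle

\section*{Introduction}

The link of a real algebraic set $X\subset\R^n$ at a point $a$ is the
intersection of $X$ with a sphere $S(a,\eps)$ of small radius centred at $a$.
Its topological type does not depend on $\eps$, and it carries important local
information: for instance its Euler characteristic is even, by a theorem of
D.~Sullivan \cite{Su}. Since the link is an algebraic set, it also has a virtual
Poincar\'e polynomial $\beta$, in the sense of C.~McCrory and A.~Parusi\'nski
\cite{MCP}. But homeomorphic algebraic sets may have different virtual
Poincar\'e polynomials, so it is not clear that this one is independent of
$\eps$. G.~Fichou and M.~Shiota \cite{FS} showed that it is (Corollary
\ref{link} below), as a consequence of a general theorem on the fibres of a
regular map $f:X\to Y$ (Theorem \ref{main} below). Our purpose is to give a
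simpler proof of that theorem.

We know of two earlier proofs. The original one follows an embedded resolution
of $X$ through each of its blowings-up, keeping track of the centres and of
their intersections with the exceptional divisors. These sets are trivialised
by the Nash triviality theorem \cite{CS} and by the Nash isotopy lemma for
normal crossings \cite{FKS}, and one concludes by the invariance of $\beta$
under Nash diffeomorphisms \cite{Fi,MCP2}. The second proof is due to
A.~Parusi\'nski and L.~P\u aunescu \cite{PP}. They construct arc-wise analytic
trivialisations of algebraic families by means of Zariski equisingularity, and
apply the invariance of the weight filtration \cite{MCP2}. This gives more,
namely the constancy of the weight filtration itself.

Both proofs construct maps between singular fibres which are regular enough to
preserve $\beta$. We observe that this is unnecessary. Up to sets of smaller
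dimension, $X$ can be replaced by a nonsingular variety proper over $Y$. The
general fibres of the latter are compact and nonsingular, so their virtual Betti
numbers are ordinary Betti numbers, and Ehresmann's theorem applies. The sets of
smaller dimension may be arbitrarily singular: they are covered by the induction
hypothesis. Thus we use only the definition of $\beta$, the theorems of Sard and
Ehresmann, and the bare existence of a resolution of singularities, which is
already needed to define $\beta$.

The ingredients are not new. The compactification of the graph and the idea of
combining resolution with additivity come from \cite{FS}. The induction on
dimension is the one used to construct $\beta$ in \cite{MCP}, and to show that a
relative Grothendieck group is generated by nonsingular varieties proper over
the base, see F.~Bittner \cite{B} and, in the real case, \cite[\S 1.2]{Fi2}.
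Reducing to smooth proper families is also a familiar way of proving
constructibility for schemes; compare the treatment of the Poincar\'e polynomial
by J.~Nicaise \cite[\S 8]{N}.

\vskip 5mm

Section 1 states the classical results we rely on and settles the case of a
proper map with nonsingular source. Section 2 contains the theorem, its
application to the link, and its proof.

\section{Preliminaries}

Real algebraic varieties are affine, in the sense of \cite{BCR}: they are
biregularly isomorphic to real algebraic sets. This class contains the
projective spaces $\PP^n(\R)$ \cite[Theorem 3.4.4]{BCR}, and is stable under
products and under passing to Zariski open or closed subsets. A variety $W$ is
called nonsingular if all its points are nonsingular in dimension $\dim W$,
and $\dim\emptyset=-1$. Topological terms refer to the Euclidean topology unless
we say otherwise. When a map $W\to Y$ is understood, $W_y$ denotes its fibre
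over $y\in Y$.

\subsection{Virtual Poincar\'e polynomial}

We need nothing about $\beta$ beyond its definition.

\begin{thm}[\cite{MCP}]\label{beta}
There is a unique way to attach a polynomial $\beta(W)\in\mathbb Z[u]$ to each
isomorphism class of real algebraic varieties $W$ so that
\begin{enumerate}
\item $\beta(W)=\beta(A)+\beta(W\setminus A)$ whenever $A\subset W$ is Zariski
closed,
\item $\beta(W)=\sum_i\dim H_i(W,\mathbb Z/2\mathbb Z)\,u^i$ whenever $W$ is
compact and nonsingular.
\end{enumerate}
\end{thm}

\subsection{Smooth triviality}

We use three standard facts.
\begin{itemize}
\item \emph{Sard's theorem} \cite[Theorem 9.6.2]{BCR}. The critical values of a
$C^\infty$ semialgebraic map between semialgebraic $C^\infty$ manifolds form a
semialgebraic set of dimension smaller than that of the target. The Zariski
closure of this set has the same dimension \cite[Proposition 2.8.2]{BCR}.
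\item \emph{Ehresmann's theorem} \cite{E}. A proper $C^\infty$ submersion is a
locally trivial fibration, possibly with empty fibres.
\item \emph{The Jacobian criterion} \cite[Proposition 3.3.10]{BCR}. A point $x$
of an algebraic set $A\subset\R^N$ is nonsingular in dimension $k$ if and only
if there are $N-k$ polynomials which vanish on $A$, have independent
differentials at $x$, and define $A$ in a neighbourhood of $x$.
\end{itemize}

\begin{prop}\label{smooth}
Let $g:M\to Y$ be a proper regular map from a nonsingular real algebraic
variety to a non-empty algebraic set $Y\subset\R^m$. Then $y\mapsto\beta(M_y)$
is locally constant on $Y\setminus Z$, for some algebraic set $Z\subset Y$ with
$\dim Z<\dim Y$.
\end{prop}

\begin{proof}
Put $e=\dim Y$. The points of $Y$ which are nonsingular in dimension $e$ form a
manifold $Y^\circ$, whose complement $\Sing Y$ is algebraic of dimension less
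than $e$ \cite[Proposition 3.3.14]{BCR}. Let $Z$ be the union of $\Sing Y$ and
of the Zariski closure of the set of critical values of
$g:g^{-1}(Y^\circ)\to Y^\circ$. By Sard's theorem $\dim Z<e$. Over
$Y\setminus Z$ the map $g$ is a proper submersion, so by Ehresmann's theorem its
fibres are compact and their Betti numbers are locally constant.

By Theorem \ref{beta}(2), it only remains to check that these fibres are
nonsingular as algebraic varieties. Realise $M$ as an algebraic subset of
$\R^N$, and write the components of $g$ as quotients of polynomials $g_i=P_i/Q$,
where $Q$ has no zero on $M$. Let $y\in Y\setminus Z$ and $x\in M_y$. We may
assume that the first $e$ coordinates of $\R^m$ form a chart of $Y^\circ$ near
$y$. The polynomials $P_i-y_iQ$, for $1\leq i\leq e$, then vanish on $M_y$ and
define it in $M$ near $x$. Their differentials on $T_xM$ are the forms
$Q(x)\,d_xg_i$, which are independent since $g$ is a submersion at $x$. Together
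with the $N-\dim M$ polynomials given by the Jacobian criterion for $M$ at $x$,
they satisfy that criterion for $M_y$, with $k=\dim M-e$.
\end{proof}

\subsection{Resolution of singularities}

The following weak form of H.~Hironaka's theorem is enough. It says nothing
about an ambient space, centres of blowings-up or normal crossings.

\begin{thm}[\cite{H}]\label{hiro}
Let $V$ be a real algebraic variety of dimension $d\geq0$. There exist a
nonsingular real algebraic variety $M$, a proper regular map $\pi:M\to V$ and a
Zariski closed set $S\subset V$ such that $S$ and $E=\pi^{-1}(S)$ have dimension
less than $d$, and $\pi:M\setminus E\to V\setminus S$ is a biregular
isomorphism.
\end{thm}

For an irreducible algebraic set $V\subset\R^N$, this is obtained by taking the
real points of a projective resolution of the integral scheme
$\Spec\R[x_1,\ldots,x_N]/I(V)$. In general one takes the disjoint union of the
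resolutions of the $d$-dimensional irreducible components of $V$, and adds to
$S$ the other components and the intersections of distinct components.

\section{Virtual Poincar\'e polynomial of fibres and links}

Here is the theorem of Fichou and Shiota \cite[Theorem 2.1]{FS}. The map is not
assumed to be proper, and its source and target may be singular and reducible.

\begin{thm}\label{main}
Let $f:X\to Y$ be a regular map between real algebraic sets $X\subset\R^n$ and
$Y\subset\R^m$, with $Y$ non-empty. There is an algebraic set $Z\subset Y$ with
$\dim Z<\dim Y$ such that $y\mapsto\beta(f^{-1}(y))$ is constant on each
connected component of $Y\setminus Z$.
\end{thm}

\begin{rmk}
Two refinements follow formally. First, $Z$ can be chosen to contain no
irreducible component $Y_i$ of $Y$: apply the theorem to each map
$f^{-1}(Y_i)\to Y_i$, and take the union of the resulting sets and of the
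intersections $Y_i\cap Y_j$ for $i\neq j$. Second, applying the theorem again to
$f^{-1}(Z)\to Z$, and so on, shows that $\beta(f^{-1}(y))$ takes finitely many
values on $Y$, each of them on a semialgebraic set.
\end{rmk}

We record the consequence for the link, obtained as in \cite{FS}, and then turn
to the proof.

\begin{cor}\label{link}
For every point $a$ of a real algebraic set $X\subset\R^n$, there is $\delta>0$
such that $\beta(X\cap S(a,\eps))$ is the same for all $\eps\in\,]0,\delta[$.
\end{cor}

\begin{proof}
The set $X\cap S(a,\eps)$ is the fibre over $\eps^2$ of the function
$x\mapsto\|x-a\|^2$ on $X$. Theorem \ref{main} gives a finite set $Z\subset\R$
for this function, and we choose $\delta$ so that $]0,\delta^2[$ does not meet
$Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $Y$ and argue by induction on $d=\dim X$, the case $X=\emptyset$ being
trivial. So let $d\geq0$, and assume the result for every regular map to $Y$
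from a real algebraic variety of dimension less than $d$.

\medskip
\noindent\textbf{Comparison with a proper nonsingular family.}
Let $G\subset\R^n\times Y$ be the graph of $f$, and $V$ its Zariski closure in
$\PP^n(\R)\times Y$. The projection $p:V\to Y$ is proper. As $G$ is Zariski
closed in $\R^n\times Y$, the set $H=V\setminus G$ is the part of $V$ at
infinity, which is Zariski closed. It contains no irreducible component of $V$,
because $G$ is Zariski dense in $V$. Hence $\dim H<\dim V=d$.

Apply Theorem \ref{hiro} to $V$ to get $\pi:M\to V$ and the sets $S$ and $E$. We
map $V$, $H$, $S$ to $Y$ by $p$, and $M$, $E$ to $Y$ by $p\circ\pi$. The
isomorphisms $X\simeq V\setminus H$ and $M\setminus E\simeq V\setminus S$
commute with the maps to $Y$. For every $y\in Y$ they therefore restrict to
isomorphisms
$$X_y\simeq V_y\setminus H_y\qquad\text{and}\qquad
M_y\setminus E_y\simeq V_y\setminus S_y,$$
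and Theorem \ref{beta}(1) gives
\begin{equation}\label{eq}
\beta(X_y)=\beta(M_y)-\beta(E_y)+\beta(S_y)-\beta(H_y).
\end{equation}

\medskip
\noindent\textbf{The induction step.}
Each of the four terms on the right of \eqref{eq} is a locally constant function
of $y$ outside an algebraic subset of $Y$ of dimension less than $\dim Y$. For
the first term this is Proposition \ref{smooth}, since $M$ is nonsingular and
$p\circ\pi$ is proper. For the other three it is the induction hypothesis, since
$E$, $S$ and $H$ have dimension less than $d$. Let $Z$ be the union of these
four subsets. Then $\dim Z<\dim Y$, and $\beta(X_y)$ is locally constant on
$Y\setminus Z$, hence constant on its connected components.
\end{proof}

\end{document}
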